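\documentclass[12pt]{amsart}
\usepackage[colorlinks=true,citecolor=green,linkcolor=magenta]{hyperref}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{dis}[theorem]{Discussion}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\rank}{\operatorname{rank}}
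\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Detecting Gorenstein rings with a single Frobenius twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A generically Gorenstein Cohen--Macaulay local ring of characteristic $p$ is known to be Gorenstein if a high enough Frobenius twist of its canonical module is Cohen--Macaulay. We show that an arbitrary twist suffices when the ring is normal, $F$-finite and $F$-injective, of type at most two, of embedding codimension at most two, or defined by monomials. We reduce the general question to dimension one, where we answer it for smoothable curves but not for all rings. We also obtain a Gorenstein criterion in terms of the length of $(I^{[p]}:I)/I^{[p]}$.
\end{abstract}

\maketitle

\section{Introduction}\label{section intro}

This paper concerns the Frobenius functors $F^e$ of Peskine and Szpiro \cite{PS}, and how much of the Gorenstein property one of them can see. If $R$ is Gorenstein, then its canonical module $\omega$ is free, and so is $F^e(\omega)$. We study the following converse.

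\begin{question}\label{main question}
Let $R$ be a generically Gorenstein Cohen--Macaulay local ring of prime characteristic $p$, with canonical module $\omega$. If $F^e(\omega)$ is maximal Cohen--Macaulay for some $e\geq 1$, must $R$ be Gorenstein?
\end{question}

When $R$ is $F$-finite of dimension $d$, the hypothesis on $F^e(\omega)$ holds as soon as
\begin{equation}\label{ext condition}
\Ext^i_R(F^e_*R,R)=0 \quad\text{for } 1\leq i\leq d;
\end{equation}
see Discussion \ref{disc canonical}. Criteria of this kind go back to Herzog \cite{Herzog} and Goto \cite{Goto}. Goto showed that \eqref{ext condition} forces $R$ to be Gorenstein if, in addition, $\Hom_R(F^e_*R,R)\cong F^e_*R$. Hanes and Huneke \cite{HH} later gave Gorenstein criteria based on the vanishing of these $d$ modules without such an isomorphism.

The closest earlier result is due to Li \cite{Li}. He proved that a module $M$ which has a rank is free whenever $F^e(M)$ is maximal Cohen--Macaulay, provided that $e$ is large enough for $\m^{[p^e]}$ to lie in a parameter ideal. Celikbas, Sadeghi and Yao \cite{CSY} weakened the rank hypothesis, again for large $e$. So Question \ref{main question} has a positive answer once $e$ exceeds a bound depending on $R$, and the problem these papers leave is whether any bound is needed. Over a complete intersection every $F^e$ is rigid \cite{AM}, but rigidity is already delicate over Gorenstein rings \cite{DLM}, and it is not available for the rings in Question \ref{main question}.

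We remove the bound for the following classes of rings.

\begin{theoremx}[Theorem \ref{thm canonical} and Corollary \ref{cor classes}]\label{thm A}
Question \ref{main question} has a positive answer, for every $p$ and every $e\geq 1$, if for each prime $P$ of height one the ring $R_P$ satisfies one of the following:
\begin{itemize}
\item it has type at most two,
\item it is seminormal, or
\item it is smoothable.
\end{itemize}
This includes all normal rings, all $F$-finite $F$-injective rings, and all rings of type at most two. The answer is also positive if $R$ has embedding codimension at most two or is defined by monomials.
\end{theoremx}

We do not answer Question \ref{main question} in full. We show that it is equivalent to its one-dimensional case, and Remark \ref{what remains} describes the rings of dimension one that our methods do not reach.

The first two cases of Theorem \ref{thm A} come from a statement about arbitrary modules of rank one.

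\begin{theoremx}[Theorem \ref{thm rank one}]\label{thm B}
Let $R$ be a local ring of characteristic $p$ satisfying $(S_2)$, and let $M$ be a module of rank one. Suppose that for each prime $P$ of height one, either $M_P$ is generated by two elements or $R_P$ is seminormal. If $F^e(M)$ satisfies $(S_2)$ for some $e\geq 1$, then $M$ is free.
\end{theoremx}

The arguments for large $e$ rest on the fact that the Frobenius twist of a minimal presentation matrix vanishes modulo a system of parameters, which is false for small $e$. Instead, we extract from the hypothesis an ideal $A$ with $A^q=A^{[q]}$, where $q=p^e$. Unlike the hypothesis itself, this equality passes from $q$ to all powers of $q$. The idea of comparing Frobenius and ordinary powers in order to bound an analytic spread appears in work of Dao and Smirnov \cite{DS} on reflexive ideals. To get information in dimension one, we apply it to the relations of $M$ rather than to $M$.

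Smoothable rings are handled by deformation. If $S$ is regular and $S/I$ is Gorenstein, then $(I^{[q]}:I)/I^{[q]}\cong S/I$, a fact familiar from Fedder's criterion \cite{Fedder}. We prove a numerical converse for a class of Artinian rings that we call \emph{admissible} (Definition \ref{def admissible}).

\begin{theoremx}[Theorem \ref{thm length} and Proposition \ref{prop examples}]\label{thm C}
Let $S$ be a regular local ring of characteristic $p$, and let $S/I$ be an admissible Artinian quotient. For example, $S$ may have dimension two, or $I$ may be a monomial ideal in a power series ring. Then for every $q=p^e>1$,
$$\ell\left((I^{[q]}:I)/I^{[q]}\right)\geq \ell(S/I),$$
with equality if and only if $S/I$ is Gorenstein.
\end{theoremx}

Section \ref{section powers} treats the equality $A^q=A^{[q]}$ and its consequences for colon ideals. Theorem \ref{thm B} is proved in Section \ref{section rank one}, and Theorems \ref{thm A} and \ref{thm C} in Section \ref{section canonical}.


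\section{Frobenius powers of fractional ideals}\label{section powers}

\begin{dis}\label{disc notation}
All rings are noetherian of prime characteristic $p$, and modules are finitely generated. We fix $q=p^e$ with $e\geq 1$, and write $\mu$ for the minimal number of generators and $\ell$ for length. Let $K$ be the total quotient ring of $R$. A module $M$ has \emph{rank} $r$ if $M\otimes K\cong K^r$. It satisfies $(S_2)$ if $\depth M_P\geq\min\{2,\height P\}$ for all primes $P$; such a module is torsion-free.

The functor $F^e$ is base change along the $e$th power of Frobenius. For $v\in K^n$, let $v^{[q]}$ be the vector of $q$th powers of the entries of $v$. For a submodule $Z\subseteq K^n$, let $Z^{[q]}$ be the $R$-module generated by all $z^{[q]}$ with $z\in Z$. If $Z\subseteq R^n$, then
$$F^e(R^n/Z)=R^n/Z^{[q]}.$$
In particular, $F^e$ commutes with every base change, and it preserves ranks and minimal numbers of generators.

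A \emph{fractional ideal} is a finitely generated $R$-submodule $N\subseteq K$ with $NK=K$. Colons of fractional ideals are taken in $K$, so $R:N\cong\Hom_R(N,R)$.

When $(R,\m)$ is local, we can make the residue field infinite by passing to $R[t]_{\m R[t]}$. This extension is faithfully flat with regular fibers. It therefore preserves $(S_2)$, ranks, colons and minimal numbers of generators.
\end{dis}

\begin{lemma}\label{lemma powers}
Let $(R,\m,k)$ be a local ring with $k$ infinite, and let $A$ be a fractional ideal with $A^q=A^{[q]}$. Then $A=aB$, where $a$ is a unit of $K$ and $R\subseteq B\subseteq K$ is a module-finite ring extension of $R$.
\end{lemma}

\begin{proof}
After scaling, we may assume that $A$ is an ideal of $R$, and there is nothing to prove if $A=R$. We claim that $A^{q^n}=A^{[q^n]}$ for all $n\geq 1$. Indeed, if this holds for $n$, then
$$A^{q^{n+1}}=\left(A^{[q]}\right)^{q^n}=\left(A^{q^n}\right)^{[q]}=A^{[q^{n+1}]}.$$
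Thus $\mu(A^{q^n})\leq\mu(A)$ for all $n$, so the analytic spread of $A$ is at most one. Since $k$ is infinite, there is $a\in A$ with $A^{j+1}=aA^j$ for all $j\gg0$ \cite[Proposition 8.3.7]{SH}. As $A^{j+1}$ contains a nonzerodivisor, $a$ is a nonzerodivisor.

Set $C=a^{-1}A$. Then $1\in C$ and $C^{j+1}=C^j$ for $j\gg0$. The stable value $B$ of these powers is a module-finite ring extension of $R$ containing $C$. If $Q$ is a large power of $q$, then
$$B=C^Q=C^{[Q]}.$$
Let $W$ be the image of $C$ in the $k$-algebra $B/\m B$, and let $w_1,\ldots,w_t$ be a $k$-basis of $W$. The $Q$th power of any element of $W$ lies in the $k$-span of $w_1^Q,\ldots,w_t^Q$. By the last display, these $t$ elements span $B/\m B$. Hence $W=B/\m B$, and $C=B$ by Nakayama's Lemma.
\end{proof}

Over a regular ring, Frobenius powers commute with colons. The next proposition shows that, without regularity, a single instance of this is very restrictive.

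\begin{proposition}\label{prop colon}
Let $R$ be a local ring satisfying $(S_2)$, and let $N$ be a fractional ideal. If
$$(R:N)^{[q]}=R:N^{[q]},$$
then $R:N$ is principal.
\end{proposition}

\begin{proof}
We may assume that the residue field is infinite. Set $A=R:N$. Then
$$A^{[q]}\subseteq A^q\subseteq R:N^q\subseteq R:N^{[q]}=A^{[q]}.$$
So $A=aB$ as in Lemma \ref{lemma powers}. Replacing $N$ by $aN$ preserves the hypothesis, and we may therefore assume that $R:N=B$. Since $1\in B$, we have $N\subseteq R$, and so $N^{[q]}\subseteq N^2$. It follows that
\begin{equation}\label{eq colon}
B:N=R:N^2\subseteq R:N^{[q]}=B^{[q]}\subseteq B.
\end{equation}

Suppose that $N$ lies in a prime $P$ of height one, and choose a nonzerodivisor $x\in N$. The module $(B/xB)_P$ is nonzero and has finite length, so $P$ is an associated prime of $B/xB$. Thus there is $b\in B\setminus xB$ with $bN\subseteq xB$. Then $b/x$ lies in $B:N$ but not in $B$, contradicting \eqref{eq colon}.

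Hence $N=R$ or $N$ has height at least two. In the second case $N$ has grade at least two, by $(S_2)$. In both cases $R:N=R$.
\end{proof}

\begin{theorem}\label{thm one relation}
Let $R$ be a local ring satisfying $(S_2)$, and let $M$ be a module of rank $r$ with $\mu(M)\leq r+1$. If $F^e(M)$ is torsion-free for some $e\geq1$, then $M$ has projective dimension at most one. If moreover $\dim R=1$, then $M$ is free.
\end{theorem}

\begin{proof}
A module of rank $r$ with $r$ generators is free, so assume that $\mu(M)=r+1$. Write $M=R^{r+1}/Z$ with $Z\subseteq\m R^{r+1}$. Then $Z\otimes K$ is a direct summand of $K^{r+1}$ of constant rank one. Since $K$ is semilocal, it equals $Kv$ for a vector $v$ whose entries generate the unit ideal of $K$. Let $N$ be the fractional ideal generated by these entries. Then
$$Z\subseteq Kv\cap R^{r+1}=(R:N)\,v.$$
Because $F^e(M)=R^{r+1}/Z^{[q]}$ is torsion-free,
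\begin{equation}\label{eq relations}
Z^{[q]}=Kv^{[q]}\cap R^{r+1}=(R:N^{[q]})\,v^{[q]}.
\end{equation}
Comparing the two displays gives $R:N^{[q]}\subseteq(R:N)^{[q]}$, and the reverse containment always holds. By Proposition \ref{prop colon}, $R:N=aR$ for a unit $a$ of $K$. So $Z=Jav$ for some ideal $J$ of $R$, and \eqref{eq relations} becomes $J^{[q]}=R$. Therefore $J=R$, and $Z$ is free.

Finally, $Z^{[q]}$ is a nonzero free submodule of $\m R^{r+1}$, so $F^e(M)$ has projective dimension exactly one. If $\dim R=1$, the Auslander--Buchsbaum formula gives $\depth F^e(M)=0$, which is impossible for a torsion-free module. So the case $\mu(M)=r+1$ does not occur in dimension one.
\end{proof}


\section{Modules of rank one}\label{section rank one}

We first show that freeness only needs to be checked in codimension one. This is the step closest to the argument of \cite{DS}.

\begin{proposition}\label{prop purity}
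Let $R$ be a local ring satisfying $(S_2)$, and let $M$ be a module of rank one such that $M_P$ is free for every prime $P$ of height at most one. If $F^e(M)$ satisfies $(S_2)$ for some $e\geq1$, then $M$ is free.
\end{proposition}

\begin{proof}
We use the following standard fact twice. Suppose $X\subseteq X'$ are fractional ideals that agree at all primes of height at most one, and $X$ satisfies $(S_2)$. Then $X=X'$. Otherwise, let $P$ be minimal in the support of $X'/X$. Then $\height P\geq 2$, so $\depth X_P\geq2$ and $\depth X'_P\geq1$. By the depth lemma, $(X'/X)_P$ has positive depth, although it is nonzero of finite length.

We may assume that the residue field is infinite. Let $N$ be the image of $M$ in $M\otimes K\cong K$. The natural surjection $F^e(M)\to N^{[q]}$ has torsion kernel, so it is an isomorphism. Thus $N^{[q]}$ satisfies $(S_2)$. Since $N$ is principal at all primes of height at most one, $N^{[q]}$ and $N^q$ agree at these primes. Hence $N^{[q]}=N^q$.

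Write $N=aB$ as in Lemma \ref{lemma powers}. If $\height P\leq1$, then $B_P$ is a cyclic $R_P$-module and $1\notin PB_P$, so $B_P=R_P$. Since $R$ satisfies $(S_2)$, we get $B=R$. Therefore
$$\mu(M)=\mu(F^e(M))=\mu(N^{[q]})=1,$$
and a cyclic module of rank one is free.
\end{proof}

In this paper, a \emph{seminormal} ring is assumed to be reduced with module-finite normalization $\overline R$. The conductor of such a ring is a radical ideal of $\overline R$ \cite{Traverso}. In particular, if $(R,\m)$ is seminormal of dimension one, then $\m\overline R\subseteq R$. This is the only property we use, through a familiar conductor argument.

\begin{lemma}\label{lemma seminormal}
Let $(R,\m)$ be a seminormal local ring of dimension one, and let $M$ be a module of rank one. If $F^e(M)$ is torsion-free for some $e\geq1$, then $M$ is free.
\end{lemma}

\begin{proof}
Suppose that $n=\mu(M)\geq2$, and write $M=R^n/Z$ with $Z\subseteq\m R^n$. Set $V=KZ^{[q]}$, which has rank $n-1$, and $L=V\cap\overline R^n$. The ring $\overline R$ is a product of Dedekind domains and $\overline R^n/L$ is torsion-free. So $L$ is a direct summand of $\overline R^n$ of positive constant rank, and the entries of its elements generate the unit ideal of $\overline R$. Since $F^e(M)$ is torsion-free,
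$$\m L\subseteq V\cap R^n=Z^{[q]}\subseteq\m^qR^n.$$
Taking entries gives $\m\overline R\subseteq\m^q\overline R$, which contradicts Nakayama's Lemma.
\end{proof}

\begin{theorem}\label{thm rank one}
Let $R$ be a local ring satisfying $(S_2)$, and let $M$ be a module of rank one. Suppose that:
\begin{enumerate}[a)]
\item for each prime $P$ of height one, $\mu(M_P)\leq2$ or $R_P$ is seminormal; and
\item $F^e(M)$ satisfies $(S_2)$ for some $e\geq1$.
\end{enumerate}
Then $M$ is free.
\end{theorem}

\begin{proof}
Let $P$ be a prime of height one. Then $R_P$ is Cohen--Macaulay, $M_P$ has rank one, and $F^e(M_P)$ is torsion-free. So $M_P$ is free, by Theorem \ref{thm one relation} or Lemma \ref{lemma seminormal}. Since $M$ has a rank, it is also free at the minimal primes. Now Proposition \ref{prop purity} applies.
\end{proof}


\section{Canonical modules and deformations}\label{section canonical}

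\begin{dis}\label{disc canonical}
Let $R$ be a Cohen--Macaulay local ring of dimension $d$ with canonical module $\omega$, and let $\underline x=x_1,\ldots,x_d$ be a system of parameters. We use the standard properties of $\omega$ from \cite[Section 3.3]{BH}. In particular, $\mu(\omega)$ is the type of $R$, and $\omega$ has rank one exactly when $R$ is generically Gorenstein. Recall also that a module $X$ of dimension $d$ is Cohen--Macaulay if and only if $\ell(X/\underline xX)$ equals the multiplicity $\operatorname{e}(\underline x;X)$.

For completeness, we recall why \eqref{ext condition} makes $F^e(\omega)$ maximal Cohen--Macaulay; compare \cite{HH}. Suppose $R$ is $F$-finite, and set $G=F^e_*R$ and $G^*=\Hom_R(G,R)$. By induction on $j$, the modules $\Ext^i_R(G,R/(x_1,\ldots,x_j))$ vanish for $1\leq i\leq d-j$. Hence $\underline x$ is a regular sequence on $G^*$ and $G^*/\underline xG^*\cong\Hom_R(G,R/\underline xR)$. The latter is the Matlis dual of $G\otimes\omega/\underline x\omega$. Moreover, $G^*\cong\Hom_R(G\otimes\omega,\omega)$ has the same length as $G\otimes\omega$ at each minimal prime. Therefore
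$$\ell(G\otimes\omega/\underline x\omega)=\ell(G^*/\underline xG^*)=\operatorname{e}(\underline x;G^*)=\operatorname{e}(\underline x;G\otimes\omega),$$
and $G\otimes\omega=F^e_*F^e(\omega)$ is maximal Cohen--Macaulay.

Next, let $\Lambda=S/I$ be an Artinian quotient of a regular local ring $S$ of dimension $n$. Frobenius is flat on $S$ \cite{Kunz}, so applying $F^e_S$ to $\omega_\Lambda=\Ext^n_S(S/I,S)$ gives the canonical module of $S/I^{[q]}$. Thus $F^e_\Lambda(\omega_\Lambda)\cong\omega_{S/I^{[q]}}\otimes S/I$, whose Matlis dual is $\Hom_S(S/I,S/I^{[q]})$. Consequently,
\begin{equation}\label{eq fedder}
\ell\left(F^e_\Lambda(\omega_\Lambda)\right)=\ell\left((I^{[q]}:I)/I^{[q]}\right).
\end{equation}
\end{dis}

We will apply Theorem \ref{thm rank one} to the total space of a deformation of $\Lambda$. The base of the deformation may be singular.

\begin{definition}\label{def admissible}
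A local ring $T$ satisfying $(S_2)$ is \emph{mild} if it is generically Gorenstein and, for each prime $P$ of height one, $T_P$ has type at most two or is seminormal. An Artinian local ring $\Lambda$ is \emph{admissible} if $\Lambda\cong T/\n T$, where $(Y,\n)$ is a normal local domain and $T$ is a mild local ring that is finite and flat over $Y$.
\end{definition}

\begin{theorem}\label{thm length}
Let $\Lambda$ be an admissible Artinian local ring. Then for every $e\geq1$,
$$\ell\left(F^e(\omega_\Lambda)\right)\geq\ell(\Lambda),$$
with equality if and only if $\Lambda$ is Gorenstein. If $\Lambda=S/I$ with $S$ regular local, the left side equals $\ell((I^{[q]}:I)/I^{[q]})$.
\end{theorem}

\begin{proof}
The last statement is \eqref{eq fedder}, and equality is clear when $\Lambda$ is Gorenstein.

Let $Y\to T$ be as in Definition \ref{def admissible}, and set $k=Y/\n$ and $M=\Hom_Y(T,Y)$. Since $T$ is free over $Y$,
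$$M/\n M\cong\Hom_k(\Lambda,k)\cong\omega_\Lambda.$$
Each prime $P$ of $T$ has the same height as $P\cap Y$. If this height is at most one, then $Y_{P\cap Y}$ is regular, so $M_P$ is a canonical module of $T_P$. As $T$ is mild, $M$ has rank one over $T$ and satisfies condition a) of Theorem \ref{thm rank one}.

Set $X=F^e_T(M)$. Then $X/\n X\cong F^e_\Lambda(\omega_\Lambda)$. Since $X$ has rank one over $T$, it has the same rank over $Y$ as $T$ does. Therefore
$$\dim_kF^e_\Lambda(\omega_\Lambda)=\mu_Y(X)\geq\rank_YX=\rank_YT=\dim_k\Lambda,$$
which proves the inequality.

If equality holds, then $X$ is free over $Y$. For every prime $P$ of $T$ we then have
$$\depth X_P\geq\depth Y_{P\cap Y}\geq\min\{2,\height P\},$$
because $Y$ is normal. So $X$ satisfies $(S_2)$, and $M\cong T$ by Theorem \ref{thm rank one}. Hence $\omega_\Lambda\cong\Lambda$.
\end{proof}

We call a local ring $R$ \emph{smoothable} if its completion is the quotient of a complete normal local ring of characteristic $p$ by a regular sequence. We only use this term in dimension one, where it says that $R$ has a deformation whose total space is regular in codimension one. We say that $R$ is \emph{defined by monomials} if its completion is the quotient of a power series ring over a field by a monomial ideal.

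\begin{proposition}\label{prop examples}
The following Artinian local rings are admissible:
\begin{enumerate}[a)]
\item $R/xR$, where $R$ is a smoothable Cohen--Macaulay local ring of dimension one and $x$ is a parameter;
\item every Artinian local ring of embedding dimension at most two;
\item $R/\underline xR$, where $R$ is a Cohen--Macaulay local ring defined by monomials and $\underline x$ is a (possibly empty) system of parameters.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T$ be a complete mild Cohen--Macaulay local ring with coefficient field $k$, and let $\underline y$ be a system of parameters. Then $T$ is finite and free over $k[[\underline y]]$, so $T/\underline yT$ is admissible. In each case we exhibit such a ring $T$. Note that normal rings are mild.

For a), take $T$ from the definition of smoothability. It is Cohen--Macaulay because $R$ is.

For b), write the ring as $k[[u,v]]/I$. By the Hilbert--Burch theorem, $I$ is generated by the maximal minors of an $n\times(n+1)$ matrix $\varphi$ with entries in $(u,v)$. Let $z=(z_{ij})$ be a matrix of new variables of the same size, and set
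$$T=k[[u,v,z]]/I_n(\varphi+z).$$
After a change of coordinates, $T$ is a power series ring in two variables over the completion of a generic determinantal ring. So it is normal and Cohen--Macaulay of dimension $n(n+1)$ \cite[Section 7.3]{BH}. The $z_{ij}$ form a system of parameters, with quotient $k[[u,v]]/I$.

For c), polarization presents the completion of $R$ as the quotient of a complete Stanley--Reisner ring $T$ by a regular sequence \cite[Section 4.2]{BH}. The ring $T$ is reduced, and it is Cohen--Macaulay because $R$ is. Let $P$ be a prime of $T$ of height one. If $P$ contains only one minimal prime, then $T_P$ is regular. Otherwise $P$ is generated by variables, and $T_P$ is the local ring of a union of coordinate axes, which is seminormal. Thus $T$ is mild.
\end{proof}

We now return to Question \ref{main question}.

\begin{lemma}\label{lemma reduction}
Let $R$ be a generically Gorenstein Cohen--Macaulay local ring with canonical module $\omega$. Suppose that $R/\underline xR$ is admissible for some system of parameters $\underline x$. If $F^e(\omega)$ is maximal Cohen--Macaulay for some $e\geq1$, then $R$ is Gorenstein.
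\end{lemma}

\begin{proof}
Set $\Lambda=R/\underline xR$, so that $F^e(\omega)\otimes\Lambda\cong F^e_\Lambda(\omega_\Lambda)$. Since $F^e(\omega)$ is maximal Cohen--Macaulay of rank one,
$$\ell\left(F^e_\Lambda(\omega_\Lambda)\right)=\operatorname{e}(\underline x;F^e(\omega))=\operatorname{e}(\underline x;R)=\ell(\Lambda).$$
By Theorem \ref{thm length}, $\Lambda$ is Gorenstein, and hence so is $R$.
\end{proof}

\begin{theorem}\label{thm canonical}
Let $R$ be a generically Gorenstein Cohen--Macaulay local ring with canonical module $\omega$. Suppose that for each prime $P$ of height one, at least one of the following holds:
\begin{enumerate}[a)]
\item $R_P$ has type at most two;
\item $R_P$ is seminormal;
\item $R_P/xR_P$ is admissible for some parameter $x$ of $R_P$, as happens when $R_P$ is smoothable.
\end{enumerate}
If $F^e(\omega)$ satisfies $(S_2)$ for some $e\geq1$, then $R$ is Gorenstein.
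\end{theorem}

\begin{proof}
Let $P$ be a prime of height one. Then $F^e(\omega_P)$ is maximal Cohen--Macaulay over $R_P$. In case c), Lemma \ref{lemma reduction} shows that $R_P$ is Gorenstein, so a) holds as well. Thus $\omega$ satisfies the hypotheses of Theorem \ref{thm rank one}, and it is free.
\end{proof}

\begin{corollary}\label{cor classes}
Let $R$ be a generically Gorenstein Cohen--Macaulay local ring with canonical module $\omega$. Assume one of the following:
\begin{enumerate}[a)]
\item $R$ is normal, or more generally Gorenstein in codimension one;
\item $R$ has type at most two;
\item $R$ is $F$-finite and $F$-injective;
\item $R$ has embedding codimension at most two;
\item $R$ is defined by monomials.
\end{enumerate}
Then for any given $e\geq1$, the ring $R$ is Gorenstein if and only if $F^e(\omega)$ is maximal Cohen--Macaulay. When $R$ is $F$-finite, both conditions are equivalent to \eqref{ext condition}.
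\end{corollary}

\begin{proof}
If $R$ is Gorenstein, then $F^e(\omega)\cong R$. In the $F$-finite case \eqref{ext condition} also holds, because $F^e_*R$ is maximal Cohen--Macaulay. By Discussion \ref{disc canonical}, it remains to show that $R$ is Gorenstein when $F^e(\omega)$ is maximal Cohen--Macaulay.

Cases a) and b) follow from Theorem \ref{thm canonical}, since $\mu(\omega_P)\leq\mu(\omega)$. Case c) follows from the same theorem, because an $F$-finite $F$-injective ring is excellent and weakly normal, hence seminormal \cite{Schwede}. In case d), choose a system of parameters that is part of a minimal generating set of the maximal ideal. The quotient has embedding dimension at most two. So cases d) and e) follow from Proposition \ref{prop examples} and Lemma \ref{lemma reduction}.
\end{proof}

\begin{remark}
One cannot drop the assumption that $R$ is generically Gorenstein. The ring $R=k[[t,u,v]]/(u,v)^2$ has type two and embedding codimension two, and it is defined by monomials. Its canonical module is presented by a matrix with entries in $(u,v)$, so $F^e(\omega)\cong R^2$ for all $e\geq1$.
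\end{remark}

\begin{remark}\label{what remains}
By Proposition \ref{prop purity}, any counterexample to Question \ref{main question} localizes to a counterexample of dimension one. By Theorem \ref{thm canonical}, such a ring has type at least three, is neither seminormal nor smoothable, and has no admissible Artinian reduction. In particular, its embedding dimension is at least four. We do not know whether such a counterexample exists.
\end{remark}

\end{document}
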